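\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pV}[2]{\draw (#1,#2)--(#1,#2+1);}
\newcommand{\pS}[2]{\draw (#1,#2) to[out=90,in=-90] (#1+1,#2+1);
  \draw (#1+1,#2) to[out=90,in=-90] (#1,#2+1);}
\newcommand{\pE}[2]{\draw (#1,#2) to[out=90,in=90] (#1+1,#2);
  \draw (#1,#2+1) to[out=-90,in=-90] (#1+1,#2+1);}
\newcommand{\dg}[1]{\,\vcenter{\hbox{%
  \begin{tikzpicture}[scale=.42,thick]#1\end{tikzpicture}}}\,}

\title[The Cheng--Tian--Yuan invariant without knot theory]
{The Cheng--Tian--Yuan invariant of plane curves\\ without knot theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

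\begin{abstract}
Cheng, Tian and Yuan defined by skein relations an invariant of plane curves that generalizes Arnold's strangeness. They proved that it is well defined by means of the HOMFLY-PT polynomial. We give a short self-contained proof that uses no link invariant. The relation with the longest verification in their proof turns out to follow from the others. The remaining relations reduce to four elementary identities for one matrix with three distinct entries.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{curve} is a generic immersion of finitely many oriented circles in $\mathbb R^2$, taken up to isotopy of the plane. We write $\widetilde L$ for the result of smoothing all crossings of $L$ according to the orientation. For an embedded circle $C$, let $w(C)=1$ if $C$ is counterclockwise and $w(C)=-1$ otherwise. An \emph{empty circle} is a component without crossings that has nothing inside it. Winding numbers increase by $1$ from the right of a strand to its left.

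We write local pictures as words, read from bottom to top. The letter $s_i$ is a crossing of positions $i$ and $i+1$. The letter $e_i$ is a cap below a cup in those positions. For example,
\[
s_1=\dg{\pS{1}{0}\pV{3}{0}},\qquad
e_1=\dg{\pE{1}{0}\pV{3}{0}},\qquad
s_1e_2=\dg{\pS{1}{0}\pV{3}{0}\pV{1}{1}\pE{2}{1}},\qquad
s_1e_1=\dg{\pS{1}{0}\pV{3}{0}\pE{1}{1}\pV{3}{1}},\qquad
e_1^2=\dg{\pE{1}{0}\pV{3}{0}\pE{1}{1}\pV{3}{1}}.
\]
Arrows give the orientations along the bottom. An equation between pictures stands for the same equation between the values of a function on curves that agree outside the pictured box. The empty curve has value $1$. The relations of \cite{CTY} are as follows.

\medskip
\begin{itemize}
\item[R1] $tK=\widetilde K$, where $K$ is a strand with a curl on either side.
\item[R2] $s_1^2=1+th\,s_1$ on $\up\up$.
\item[R2$'$] $s_1^2=1$ on $\up\dn$ and on $\dn\up$.
\item[R3] $s_1s_2s_1-s_2s_1s_2=h(s_1-s_2)$ on $\up\up\up$.
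\item[R3$'$] $t(s_1s_2s_1-s_2s_1s_2)=h(e_2^2-e_1^2)$ on $\up\dn\up$. Here $e_1^2$ and $e_2^2$ are oriented as the smoothings of $s_1s_2s_1$ and $s_2s_1s_2$.
\item[R0] Moving an empty circle $C$ from the left of a strand to its right multiplies the value by $(1+h)^{w(C)}$.
\item[I] An empty circle in the unbounded region contributes a factor $t$.
\item[D] The value is multiplicative on unions of curves lying in disjoint discs.
\end{itemize}
\medskip
We have cleared the denominator $t$ in R1 and R3$'$. Together, R0 and I are equivalent to:
\begin{itemize}
\item[C] Adding an empty circle $C$ in a region of winding number $\nu$ multiplies the value by $t(1+h)^{-w(C)\nu}$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{CTY}}]
There is exactly one function $A$ from curves to $R=\mathbb Z[t][[h]]$ that satisfies these eight relations. In particular, all computations of $A(L)$ from the relations give the same result.
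\end{theorem}

For one-component curves, the coefficient of $h$ in $A$ recovers Arnold's invariants $\mathrm{St}$ and $J^+$ \cite{Arnold}; see \cite[Theorem 1.2]{CTY}.

\subsection*{The known proof}
The only earlier proof we know is that of \cite{CTY}. It rests on the existence of the two-variable HOMFLY-PT polynomial \cite{HOMFLY,PT}. A curve with $c$ crossings is resolved into $2^c$ links, their polynomials are combined, and every relation is checked. The check of R3$'$ expands and simplifies sixteen tangles. The fact that the relations compute $A$, which gives uniqueness and shows that the values lie in $R$, is left to the reader. Up to scaling, the resolution is a case of the one used by Kauffman and Vogel \cite{KV}. Their calculus for oriented plane graphs (see \cite[\S3.1]{Jin}) is also derived from the HOMFLY-PT polynomial.

\subsection*{What is new}
The theorem is due to Cheng, Tian and Yuan. Our contribution is the proof, which is simpler in three ways.
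\begin{enumerate}
\item It does not use the HOMFLY-PT polynomial or any other consistency theorem for skein relations. It takes place in the plane.
\item R3$'$ needs no verification, because it is a formal consequence of R1, R2$'$ and R3. The largest picture that we expand into cases has two crossings.
\item One argument gives existence over $R$ and uniqueness together. It needs no terminating algorithm for simplifying curves.
\end{enumerate}
We use two textbook facts. The first is the Umlaufsatz \cite{Hopf}: the tangent of an embedded circle $C$ turns through $2\pi w(C)$. The second is general position: a generic homotopy of curves consists of isotopies and finitely many curl, self-tangency and triple-point moves.

Several ideas are borrowed, although no result is quoted from their sources. Our state sum adapts the $N$-colour vertex model of Jones \cite{Jones} and Turaev \cite{Turaev} (see also \cite{Kauffman}), where the idea of letting $N$ vary also appears. The operator $Y$ below is a form of Jimbo's $R$-matrix \cite{Jimbo}. The scalar shift from $Y$ to $X$ and the normalization $q^{-m}$ correspond to those in \cite{CTY}. Lemma~\ref{redundant} is a skein version of the usual way of deducing one oriented third Reidemeister move from another \cite{Polyak}.

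\section{The relation R3$'$ is redundant}

\begin{lemma}\label{redundant}
Over any commutative ring with chosen elements $t,h$, the relations \textup{R2$'$} and \textup{R3} imply
\begin{equation}\label{cyclic}
s_1s_2s_1-s_2s_1s_2=h(e_2s_2-s_1e_1)\qquad\text{on }\up\dn\up .
\end{equation}
Together with \textup{R1}, they imply \textup{R3$'$}.
\end{lemma}

\begin{proof}
In R3, bend the upper left end down to the bottom left, and the lower right end up to the top right. The pictures $s_1s_2s_1$, $s_2s_1s_2$, $s_1$, $s_2$ become $s_2s_1s_2$, $s_1s_2s_1$, $s_1e_2$, $e_1s_2$, respectively. So
\[
s_2s_1s_2-s_1s_2s_1=h(s_1e_2-e_1s_2),
\]
with $\dn\up\up$ at the bottom and $\up\up\dn$ at the top. Attach $s_1$ below and $s_2$ above:
\[
s_1s_2s_1\,s_2^2-s_1^2\,s_2s_1s_2=h(s_1^2\,e_2s_2-s_1e_1\,s_2^2).
\]
The bottom and the top now both read $\up\dn\up$. Hence R2$'$ deletes the four squares, which gives \eqref{cyclic}. The crossings of $e_2s_2$ and $s_1e_1$ are curls, so R1 gives $t\,e_2s_2=e_2^2$ and $t\,s_1e_1=e_1^2$.
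\end{proof}

\section{A solution with $N$ colours}

Fix $N\ge1$. The \emph{colours} $i,j,k$ range over $1,\dots,N$. In the ring $S=\mathbb R[[x]]$ put
\[
v=\exp(x),\qquad y_k=v^{N+1-2k},\qquad
d=\sum_k y_k=\sum_k y_k^{-1}=\frac{v^N-v^{-N}}{v-v^{-1}}.
\]
Let $t_N$ be the square root of $d^2+v^N+v^{-N}-2$ with constant term $N$, and put
\[
q=\frac d{t_N},\qquad \alpha=\frac{1-v^{-N}}{t_N},\qquad
\beta=\frac{1-v^N}{t_N},\qquad h_N=\alpha\beta=-x^2+\cdots .
\]
Note that $q$ is a unit. \emph{In this section only}, we write $t,h$ for $t_N,h_N$. Since $t^2h=2-v^N-v^{-N}$, the definitions give
\begin{equation}\label{params}
\alpha+\beta=th,\qquad q^2=1+h,\qquad \alpha-\beta=q(v-v^{-1}).
\end{equation}
Define an $N\times N$ matrix by
\[
M_{ij}=\begin{cases}
\alpha & \text{if } i<j,\\
\alpha+qv^{-1}=\beta+qv & \text{if } i=j,\\
\beta & \text{if } i>j.
\end{cases}
\]
On the free $S$-module with basis the two-letter words $[ij]$, define an operator $X$ by
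\[
X[ii]=M_{ii}[ii],\qquad X[ij]=M_{ij}[ij]+q[ji]\quad(i\ne j).
\]
On three-letter words, let $X_1$ and $X_2$ act as $X$ on the first two and the last two letters.

\begin{lemma}\label{matrix}
The following identities hold.
\begin{itemize}
\item[(a)] $\sum_k M_{ki}\,y_k=q$.
\item[(b)] $\sum_k M_{ki}M_{kj}\,y_k=q^2\delta_{ij}\,y_i$.
\item[(c)] $X^2=1+thX$.
\item[(d)] $X_1X_2X_1-X_2X_1X_2=h(X_1-X_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $v^{-1}y_k=vy_{k+1}$, we have a telescoping sum
\[
\sum_k(M_{ki}-\beta)y_k=q\sum_{k<i}(v-v^{-1})y_k+qvy_i=qvy_1=qv^N .
\]
Now add $\beta d=q(1-v^N)$.

(b) We may assume $i\le j$. The product $(M_{ki}-\beta)(M_{kj}-\alpha)$ vanishes unless $j\le k\le i$. In that case $i=j=k$ and the product is $q^2$. Multiply by $y_k$, sum over $k$ and use (a):
\[
q^2\delta_{ij}\,y_i=\sum_kM_{ki}M_{kj}\,y_k-(\alpha+\beta)q+\alpha\beta d .
\]
The last two terms cancel, since $(\alpha+\beta)q=thq=\alpha\beta d$.

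(c) We have $(X-\alpha)(X-\beta)=q^2$. On $[ii]$ this is clear. On the span of $[ij]$ and $[ji]$ with $i<j$, it is the characteristic equation of
$\left(\begin{smallmatrix}\alpha&q\\ q&\beta\end{smallmatrix}\right)$.
Expand and use \eqref{params}.

(d) Put $Y=X-\alpha$, define $Y_1,Y_2$ likewise, and let $\Delta=Y_1Y_2Y_1-Y_2Y_1Y_2$. Then
\[
\Delta=X_1X_2X_1-X_2X_1X_2-\alpha(X_1^2-X_2^2)+\alpha^2(X_1-X_2).
\]
By (c), $X_1^2-X_2^2=(\alpha+\beta)(X_1-X_2)$. So (d) says that $\Delta=0$.

We have $Y[ii]=qv^{-1}[ii]$, and $Y[ij]=q[ji]$ for $i<j$. Hence, if $i\le j\le k$, both $Y_1Y_2Y_1$ and $Y_2Y_1Y_2$ send $[ijk]$ to $q^3v^{-\delta_{ij}-\delta_{ik}-\delta_{jk}}[kji]$. Thus $\ker\Delta$ contains the weakly increasing words. Next, with $p=\beta-\alpha$, the equation in (c) reads $Y^2=pY+q^2$. Therefore
\[
\Delta Y_1=pY_1Y_2Y_1+q^2Y_1Y_2-Y_2Y_1Y_2Y_1=(p-Y_2)\Delta ,
\]
and symmetrically $\Delta Y_2=(p-Y_1)\Delta$. So $\ker\Delta$ is stable under $Y_1$ and $Y_2$. Every word arises from a weakly increasing one by successive swaps of adjacent letters $i<j$, and each such swap is performed by $q^{-1}Y_1$ or $q^{-1}Y_2$. Hence $\Delta=0$.
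\end{proof}

A \emph{state} of a curve $L$ is obtained by smoothing some of its crossings according to the orientation and colouring the components of the result. We require that the two branches at each remaining crossing have different colours. In particular, every component is embedded. The \emph{weight} of a state is the product of
\begin{itemize}
\item $q$ for each remaining crossing;
\item $M_{ij}$ for each smoothed crossing whose left arc has colour $i$ and whose right arc has colour $j$, looking along the orientation;
\item $y_i^{w(C)}$ for each component $C$ of colour $i$.
\end{itemize}
Let $\br L$ be the sum of the weights of all states. For a circle $C$ of $\widetilde L$, let $\kappa(C)$ be the sum of the winding numbers of $\widetilde L$ on the two sides of $C$. Put
\[
m(L)=\sum_{C\subset\widetilde L}w(C)\kappa(C),\qquad Z_N(L)=q^{-m(L)}\br L .
\]
These quantities visibly depend only on the isotopy class of $L$.

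\begin{lemma}\label{model}
The function $Z_N$ satisfies all eight relations, with $t=t_N$ and $h=h_N$.
\end{lemma}

\begin{proof}
We start with two observations.

\emph{Locality.} By the Umlaufsatz, we may spread the factor $y_i^{w(C)}$ along $C$, giving the factor $y_i^{\rho}$ to an arc that turns through $2\pi\rho$. A state of $L$ is then a pair of states, one inside a given box and one outside, with the same colours at the endpoints. Its weight is the product of their weights. So we may compare pictures by fixing the endpoint colours and summing inside the box. In the same way, an arc of $\widetilde L$ that turns through $2\pi\rho$ contributes $\rho\kappa$ to $m$. Changing the picture in a box does not change winding numbers outside it, so only the arcs inside affect the change in $m$.

\emph{Symmetry.} Reflect the plane and replace each colour $i$ by $\bar\imath=N+1-i$. Weights are preserved, because $M_{\bar\jmath\,\bar\imath}=M_{ij}$ and $y_{\bar\imath}=y_i^{-1}$. So is $m$, because $w$ and $\kappa$ both change sign. It is therefore enough to treat one of the two mirror-image cases of R1, and one of R2$'$.

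\smallskip
\emph{C and D.} An empty circle $C$ added in a region of winding number $\nu$ multiplies $\br L$ by $d=qt$ and adds $2w(C)\nu+1$ to $m$. Since $q^2=1+h$, this gives relation C. For curves in disjoint discs, $\br{\cdot}$ is multiplicative and $m$ is additive, which gives D.

\smallskip
\emph{R2 and R3.} In each relation all terms have the same smoothing, hence the same $m$. All arcs run upwards and have total turning $0$. The sums inside the box are therefore the matrix entries of the operators obtained by replacing each crossing by $X$. Apply Lemma~\ref{matrix}(c) and~(d).

\smallskip
\emph{R1.} Again both terms have the same $m$. Take the curl to be counterclockwise. Its crossing must be smoothed, which leaves a small circle on the left of the strand. If the strand has colour $i$, the circle and the smoothed crossing contribute $\sum_kM_{ki}y_k=q$, by Lemma~\ref{matrix}(a). In $\widetilde K$ the circle contributes $d=tq$.

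\smallskip
\emph{R2$'$.} Consider $s_1^2$ on $\up\dn$. The states that keep both crossings have weight $q^2$. They correspond to the colourings of two vertical strands by different colours. Keeping exactly one crossing is impossible, since it would be a self-crossing. Smoothing both gives a cap of colour $i$ and a cup of colour $j$, each turning through $-\pi$, and a counterclockwise circle on the left of both. By Lemma~\ref{matrix}(b), the sum over the colour of the circle is
\[
(y_iy_j)^{-1/2}\sum_kM_{ki}M_{kj}\,y_k=q^2\delta_{ij}.
\]
This supplies the colourings of two vertical strands by equal colours. Hence $\br{s_1^2}=q^2\br1$.

Let $\nu$ be the winding number at the left and right sides of the box. In the smoothing of $s_1^2$, the circle contributes $2\nu+1$ to $m$, and the cap and the cup each contribute $-\frac12(2\nu-1)$. The total is $2$, whereas vertical strands contribute $0$. So the factor $q^{-m}$ cancels the $q^2$.

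\smallskip
Finally, R3$'$ follows from Lemma~\ref{redundant}.
\end{proof}

\section{Proof of the theorem}

Now $t$ and $h$ are again indeterminates. Since $h_N$ has no constant term, the substitution $t\mapsto t_N$, $h\mapsto h_N$ defines a ring homomorphism $\varphi_N\colon R\to S$. We claim that
\begin{equation}\label{separate}
\text{if $f\in R$ and $\varphi_N(f)=0$ for all $N\geq1$, then $f=0$.}
\end{equation}
Otherwise write $f=h^j(a(t)+hg)$ with $0\ne a\in\mathbb Z[t]$ and $g\in R$. Apply $\varphi_N$, cancel $h_N^j\neq0$ and set $x=0$. This gives $a(N)=0$ for every $N$, a contradiction.

Let $F$ be either an $R$-valued solution of the relations or one of the functions $Z_N$. In the second case $R$ acts on $S$ through $\varphi_N$. Both rings are domains, so we may cancel $t$. By R1 and C, adding or removing a curl multiplies $F$ by a power of $1+h$, which lies in $1+hR$. Up to rotation, every oriented self-tangency or triple-point move is the one in R2, R2$'$, R3 or \eqref{cyclic}. So \emph{every move changes $F$ by $h$ times a finite $R$-linear combination of values of $F$}, and the combination depends only on the move.

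A curve $L$ with $n(L)$ components is homotopic to a union of $n(L)$ empty circles, on which $F$ has the value $t^{n(L)}$. Fix one generic such homotopy for each $L$. Adding up the changes along it gives
\[
F(L)=t^{n(L)}+h\sum_{L'}r_{L,L'}F(L'),
\]
where the sum is finite and the coefficients $r_{L,L'}\in R$ do not depend on $F$. Write this as $F=A_0+hTF$, where $A_0(L)=t^{n(L)}$ and $T$ is the operator with matrix $(r_{L,L'})$. Define an $R$-valued function by the $h$-adically convergent series
\[
A=\sum_{j\ge0}h^jT^jA_0 .
\]
Iteration gives $F=\sum_{j<J}h^jT^jA_0+h^JT^JF$ for every $J$. Let $J\to\infty$. If $F$ is $R$-valued, we obtain $F=A$, which proves uniqueness. If $F=Z_N$, we obtain
\[
Z_N=\varphi_N\circ A .
\]
Now evaluate any instance of any of the relations on $A$, and let $f\in R$ be the difference of the two sides. By Lemma~\ref{model}, $\varphi_N(f)=0$ for all $N$. By \eqref{separate}, $f=0$. So $A$ satisfies all the relations. \qed

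\begin{remark}
The values of $A$ lie in the subring $\mathbb Z[t,h,(1+h)^{-1}]$ of $R$. Indeed, every plane curve can be made crossing-free by moves that never increase the number of crossings \cite{dGS}. The correction terms in R2, R3 and \eqref{cyclic} have fewer crossings, and C evaluates crossing-free curves. The claim follows by induction on the number of crossings. This remark is not used in the proof of the theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnold, \emph{Topological invariants of plane curves and caustics}, University Lecture Series 5, Amer. Math. Soc., 1994.

\bibitem{CTY}
Z.~Cheng, Y.~Tian and T.~Yuan, \emph{A polynomial invariant of planar curves}, arXiv:2609.23638 (2026).

\bibitem{HOMFLY}
P.~Freyd, D.~Yetter, J.~Hoste, W.~B.~R. Lickorish, K.~Millett and A.~Ocneanu, \emph{A new polynomial invariant of knots and links}, Bull. Amer. Math. Soc. \textbf{12} (1985), 239--246.

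\bibitem{dGS}
M.~de Graaf and A.~Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B \textbf{70} (1997), 134--156.

\bibitem{Hopf}
H.~Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{Jimbo}
M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem{Jin}
X.~Jin, \emph{A relationship between two graphical models of the Kauffman polynomial}, arXiv:1203.6253 (2012).

\bibitem{Jones}
V.~F.~R. Jones, \emph{On knot invariants related to some statistical mechanical models}, Pacific J. Math. \textbf{137} (1989), 311--334.

\bibitem{Kauffman}
L.~H. Kauffman, \emph{Knots and physics}, World Scientific, 1991.

\bibitem{KV}
L.~H. Kauffman and P.~Vogel, \emph{Link polynomials and a graphical calculus}, J. Knot Theory Ramifications \textbf{1} (1992), 59--104.

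\bibitem{Polyak}
M.~Polyak, \emph{Minimal generating sets of Reidemeister moves}, Quantum Topol. \textbf{1} (2010), 399--411.

\bibitem{PT}
J.~H. Przytycki and P.~Traczyk, \emph{Invariants of links of Conway type}, Kobe J. Math. \textbf{4} (1987), 115--139.

\bibitem{Turaev}
V.~G. Turaev, \emph{The Yang--Baxter equation and invariants of links}, Invent. Math. \textbf{92} (1988), 527--553.

\end{thebibliography}

\end{document}
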